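\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ch}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\tW}{\tilde W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\kk}{\mathbf k}
\newcommand{\G}{\Gamma}
\newcommand{\Om}{\Omega}
\newcommand{\pair}[2]{\langle #1, #2^\vee\rangle}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Affine $0$-Hecke algebras]{A direct approach to representations and
cocenters of affine $0$-Hecke algebras}
\author{Claude}
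\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of He and Nie on affine $0$-Hecke
algebras: certain induced modules form a basis of the Grothendieck group, and
supersingularity is detected by the vanishing of the character on a part of the
cocenter. The proofs rest on the length formula and linear algebra, and do not
need the structure theory of conjugacy classes of affine Weyl groups. We also
shorten the proof of their basis theorem for the cocenter.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection{} The affine $0$-Hecke algebra $\ch$ is the Hecke algebra of an
extended affine Weyl group $\tW$ at the parameter $q=0$. Together with its
pro-$p$ variant, it arises in the mod-$p$ representation theory of $p$-adic
groups. In that setting the simple supersingular modules were determined by
Ollivier \cite{O14} and Vign\'eras \cite{V17}, and Abe \cite{A} described all
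simple modules in terms of them. These works are based on the Bernstein
presentation.

He and Nie \cite{HN15}, \cite{HN17} found another route, through the cocenter
$\overline\ch=\ch/[\ch,\ch]$. Our purpose is to give simpler proofs of the three
theorems of \cite{HN15}, for any based root datum and any algebraically closed
coefficient field $\kk$.

\subsection{} Let $\tW_{\min}$ consist of the elements that are shortest in
their conjugacy classes. The first theorem concerns the cocenter itself.

\begin{thm}\label{basis}
Choose one element $w$ from each cyclic-shift class in $\tW_{\min}$. The images
of the corresponding $T_w$ do not depend on the choices and are a $\ZZ$-basis of
$\overline\ch$.
\end{thm}

The main results are the two theorems on the Grothendieck group $\cR(\ch)$ of
finite dimensional $\ch$-modules over $\kk$. Their notation is explained in
section 1.

\begin{thm}\label{main}
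The classes of the induced modules $\pi_{J,\G,\chi}$, with
$(J,\G)\in\aleph/\!\sim$ and $\chi\in\Om_J(\G)^\vee$, are a $\ZZ$-basis of
$\cR(\ch)$.
\end{thm}

\begin{thm}\label{ss}
A virtual module $\pi\in\cR(\ch)\otimes\kk$ is supersingular exactly when its
character is zero on $\overline\ch^{nss}$.
\end{thm}

In characteristic $0$ this includes the same statement for $\pi\in\cR(\ch)$. In
characteristic $p$ the multiplicities must be read in $\kk$, as they are in
\cite{HN17}, because $p\pi$ always has zero character. In \S\ref{integral} we
add a version with integer multiplicities that holds in every characteristic.

\subsection{} The proofs of Theorems \ref{main} and \ref{ss} in \cite{HN15} go
through the reduction of arbitrary elements to $\tW_{\min}$, the standard
representatives of cyclic-shift classes, a formula for high powers of these
representatives, and a character formula. We use none of these, nor Theorem
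\ref{basis}.

Instead we look at the commuting operators $z_\alpha=T_{t^{\omega_\alpha}}$,
where $\omega_\alpha$ is a multiple of a fundamental weight. If they are all
nilpotent on a simple module, then every sufficiently long $T_w$ acts by zero,
and a longest $T_w$ that does not act by zero produces an eigenvector which
determines the module. In general, the nilpotent $z_\alpha$ single out a
parabolic subalgebra, and inverting the others brings us back to the first case.
This classifies the simple modules, and the $\pi_{J,\G,\chi}$ are unitriangular
with respect to them. For Theorem \ref{ss} it then suffices to evaluate
characters on twisted Coxeter elements.

Apart from standard facts on Coxeter groups, these two proofs quote only what is
needed to define the objects in the statements. Our proof of Theorem
\ref{basis}, like the original one, quotes the reduction theorem of \cite{HN14}.

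\subsection{} Several ingredients come from earlier work. The functor
$M\mapsto M_J$, the commutation rule \eqref{comm} and the use of Dedekind's lemma
appear in \cite{HN15}. Localization of the positive subalgebra and Lemma
\ref{ind}(1) go back to Ollivier \cite{O10} and Vign\'eras \cite{V15}.
Proposition \ref{simple} adapts Norton's description \cite{No} of the simple
modules of finite $0$-Hecke algebras. Theorem \ref{class} is modelled on the
Langlands classification; for $p$-adic groups, \cite{A} gives the finer
information of all composition factors. Bounding length by the dimension of a
fixed space, as in Lemma \ref{cox}, is an idea found in Carter \cite{Ca}, and the
use of the Bruhat order for the cocenter is due to He \cite{He15}. The estimate
in the proof of Lemma \ref{E} is a case of \cite[Lemma 5.2]{HN15}, which we
obtain by counting powers of $q$. All of these statements are proved below in the
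form we need.

\subsection{} Section 1 fixes notation. Section 2 proves Theorem \ref{basis} and
is independent of what follows. Section 3 treats the modules killed by all long
elements. Theorem \ref{main} is proved in section 4, and Theorem \ref{ss} in
section 5.

\section{Preliminary}

\subsection{} Fix a reduced based root datum $(X,R,Y,R^\vee,F_0)$, with positive
roots $R^+$, Weyl group $W_0$ and dominant weights $X^+$. The group
$\tW=X\rtimes W_0$ acts on $V=X\otimes\RR$, with $t^\mu$ translating by
$\mu\in X$. The length $\ell(w)$ counts the hyperplanes
$\pair v\alpha\in\ZZ$ between $wC_0$ and the alcove
$C_0=\{v;\ 0<\pair v\alpha<1 \text{ for } \alpha\in R^+\}$. For $u\in W_0$ and
$\alpha\in R^+$, let $\delta_u(\alpha)$ be $0$ or $1$ according as $u\alpha$ is
positive or negative. Counting the hyperplanes in each direction gives the length
formula \cite{IM}
\begin{equation}\label{IM}
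\ell(ut^\mu u')=\sum_{\alpha\in R^+}
\bigl|\pair\mu\alpha+\delta_u(\alpha)-\delta_{u'^{-1}}(\alpha)\bigr|
\qquad(u,u'\in W_0).
\end{equation}

We have $\tW=W_\aff\rtimes\Om$, where $(W_\aff,S_\aff)$ is a Coxeter system and
$\Om\cong X/\ZZ R$ is the abelian group of elements of length zero. A subset
$\G\subseteq S_\aff$ is \emph{spherical} if the group $W_\G$ it generates is
finite. For $w=y\tau$ with $y\in W_\aff$ and $\tau\in\Om$, we let $\supp(w)$ be
the smallest subset of $S_\aff$ that is normalized by $\tau$ and contains the
letters of a reduced word for $y$.

Some power $w^n$ with $n>0$ is a translation $t^{n\nu_w}$. The Newton point
$\nu_w\in V$ is called \emph{central} if all coroots vanish on it. By \eqref{IM},
this means that the powers of $w$ have bounded length.

\subsection{} The $\ZZ[q]$-algebra $\ch_q$ has a basis $(T_w)_{w\in\tW}$, with
$T_xT_y=T_{xy}$ when lengths add and $(T_s+1)(T_s-q)=0$ for $s\in S_\aff$. It has
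an involution $\iota:T_w\mapsto(-q)^{\ell(w)}T_{w^{-1}}^{-1}$ and an
anti-involution $\flat:T_w\mapsto T_{w^{-1}}$. Both descend to
$\ch=\ch_q/q\ch_q$. In $\ch$ we have
\[
T_xT_y=(-1)^{\ell(x)+\ell(y)-\ell(x*y)}T_{x*y},
\]
where $*$ is the Demazure product. Recall that
$\max(\ell(x),\ell(y))\le\ell(x*y)\le\ell(x)+\ell(y)$, and that $x*y=xy$ when the
upper bound is attained.

Modules are always left modules, finite dimensional over $\kk$. We write
${}^\iota M$ for the twist of $M$ by $\iota$.

Any $w\in\tW$ can be written as $ab^{-1}$ with $a=ut^{\mu_1}$, $b=t^{\mu_2}$,
$u\in W_0$ and $\mu_1,\mu_2\in X^+$. The element
\[
E_w=q^{(\ell(w)-\ell(a)+\ell(b))/2}\,T_aT_b^{-1}
\]
depends only on $w$ and belongs to $\ch_q$ \cite{V05}, so it has an image in
$\ch$. As in \cite{HN15}, a module $M$ is \emph{supersingular} if $E_wM=0$ for
$\ell(w)\gg0$. A virtual module is supersingular if all simple modules occurring
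in it are.

Let $\overline\ch^{nrig}\subseteq\overline\ch$ be spanned by the images of the
$T_w$ with $w\in\tW_{\min}$ and $\nu_w$ not central. Put
$\overline\ch^{nss}=\overline\ch^{nrig}+\iota(\overline\ch^{nrig})$.

\subsection{}\label{para} A subset $J\subseteq F_0$ defines a root datum with
roots $R_J$. The analogues of $W_0$, $\tW$, $C_0$, $\ell$, $S_\aff$, $\Om$, $\ch$,
$T_w$ for it are written $W_J$, $\tW_J$, $C_J$, $\ell_J$, $J_\aff$, $\Om_J$,
$\ch_J$, $T^J_w$. Let $W_0^J$ be the set of shortest representatives of
$W_0/W_J$, so that $\tW=\bigsqcup_{d\in W_0^J}d\tW_J$. Put
$N_J=R^+\smallsetminus R_J$; this set is permuted by $W_J$.

Let $\tW_J^+$ be the monoid of all $t^\mu u$ with $u\in W_J$ and
$\pair\mu\alpha\ge0$ for $\alpha\in N_J$. The $T_x^J$ with $x\in\tW_J^+$ span a
subalgebra $\ch_J^+$ of $\ch_J$, and $T_x^J\mapsto T_x$ identifies it with a
subalgebra of $\ch$ (see \cite{V15}, \cite[\S4]{HN17}). This embedding defines
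the induction of an $\ch_J$-module $\sigma$,
\[
I_J(\sigma)=\ch\otimes_{\ch_J^+}\sigma .
\]

For $\G\subseteq J_\aff$, let $\Om_J(\G)$ be its normalizer in $\Om_J$, and let
$\chi$ be an element of $\Om_J(\G)^\vee=\Hom(\Om_J(\G),\kk^\times)$. The $T^J_s$
($s\in J_\aff$) and the $T^J_\tau$ ($\tau\in\Om_J(\G)$) generate a subalgebra
$\ch_J(\G)$. It has a character, still denoted by $\chi$, that sends $T_\tau^J$
to $\chi(\tau)$ and sends $T^J_s$ to $-1$ for $s\in\G$ and to $0$ for
$s\notin\G$. Put
\[
\sigma^J_{\G,\chi}=\ch_J\otimes_{\ch_J(\G)}\chi,\qquad
\pi_{J,\G,\chi}=I_J(\sigma^J_{\G,\chi}).
\]
Finally, $\aleph$ is the set of pairs $(J,\G)$ with $\G\subseteq J_\aff$
spherical, and $\sim$ is conjugacy of $\G$ under $\Om_J$.

\subsection{} The formula $h_J(t^\mu u)=\sum_{\alpha\in N_J}\pair\mu\alpha$
defines a homomorphism $h_J:\tW_J\to\ZZ$.

\begin{lem}\label{len}
For $x\in\tW_J$ and $d,d'\in W_0^J$,
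\[
\ell(dxd'^{-1})\ge\ell_J(x)+h_J(x)+\ell(d)-\ell(d').
\]
Equality holds if $x\in\tW_J^+$ and $d'=1$.
\end{lem}

\begin{proof}
Write $x=t^\mu u$ and apply \eqref{IM}. Since $d$ and $d'$ preserve the signs of
the roots in $R_J$, these roots contribute $\ell_J(x)$. A root $\alpha\in N_J$
contributes the absolute value of
$\pair\mu\alpha+\delta_d(\alpha)-\delta_{d'}(u^{-1}\alpha)$. These numbers add up
to $h_J(x)+\ell(d)-\ell(d')$, and they are nonnegative if $x\in\tW_J^+$ and
$d'=1$.
\end{proof}

\subsection{} For each $\alpha\in F_0$ choose $\omega_\alpha\in X$ that is
positive on $\alpha^\vee$ and zero on the other simple coroots. Put
\[
z_\alpha=T_{t^{\omega_\alpha}},\qquad
\lambda_J=\sum_{\alpha\in F_0\smallsetminus J}\omega_\alpha,\qquad
z_J=T_{t^{\lambda_J}}=\prod_{\alpha\in F_0\smallsetminus J}z_\alpha .
\]
Lengths of dominant translations add, so the $z_\alpha$ commute. They lie in
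every $\ch_J^+$. The element $t^{\lambda_J}$ belongs to $\Om_J$ and is central in
$\tW_J$, and any $x\in\tW_J$ satisfies $xt^{n\lambda_J}\in\tW_J^+$ for $n\gg0$.
Hence $z_J$ is central in $\ch_J^+$ and $\ch_J=\ch_J^+[z_J^{-1}]$.

For an $\ch$-module $M$, let $M_J=z_J^nM$ for $n\gg0$. This is the summand of the
Fitting decomposition on which $z_J$ is invertible. Thus $M\mapsto M_J$ is an
exact functor from $\ch$-modules to $\ch_J$-modules.

\section{Cocenter of $\ch$}

\subsection{} Two elements of $\tW_{\min}$ lie in the same \emph{cyclic-shift
class} if they are linked by a chain of length-preserving conjugations by
elements of $S_\aff\cup\Om$. We use two known facts.

The first is the reduction theorem \cite[Theorem 2.9]{HN14}: every element of
$\tW$ can be moved into $\tW_{\min}$ by successive conjugations by elements of
$S_\aff$, none of which increases the length.

The second follows from the subword property of the Bruhat order (see
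\cite{He09}): if $x'\le x$ and $y'\le y$ then $x'y'\le x*y$, and every
$u\le x*y$ is such a product with $\ell(u)=\ell(x')+\ell(y')$.

\subsection{} We prove Theorem \ref{basis}. The basis $(-1)^{\ell(w)}T_w$
identifies $\ch$ with the monoid ring of $(\tW,*)$. So $\overline\ch$ is free on
the classes of the equivalence relation $\equiv$ generated by $x*y\equiv y*x$. It
remains to see that each class meets $\tW_{\min}$ in exactly one cyclic-shift
class.

(a) \emph{Let $s\in S_\aff$. If $\ell(sws)=\ell(w)$, then $w\equiv sws$. If
$\ell(sws)<\ell(w)$, then $w$ is equivalent to a shorter element.}

We may assume $sws\ne w$. Then $sw<w$ or $ws<w$, say the former. Now
$w=s*(sw)\equiv(sw)*s$, which is $sws$ in the first case and $sw$ in the second.
This proves (a).

Clearly $w\equiv\tau w\tau^{-1}$ for $\tau\in\Om$, so each cyclic-shift class
lies in one $\equiv$-class. Applying the reduction theorem and (a) to a shortest
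element of an $\equiv$-class shows that this class meets $\tW_{\min}$.

For a cyclic-shift class $\Sigma\subseteq\tW_{\min}$, write $\Sigma\preceq w$ if
$u\le w$ for some $u\in\Sigma$.

(b) \emph{If $\Sigma\preceq x*y$, then $\Sigma\preceq y*x$.}

Take $u=x'y'\in\Sigma$ with $x'\le x$, $y'\le y$ and
$\ell(u)=\ell(x')+\ell(y')$. Move the letters of a reduced word for $x'$, one at
a time, from the left end of $u$ to the right end. This produces conjugates of
$u$ of length at most $\ell(u)$, hence exactly $\ell(u)$. So $y'x'\in\Sigma$, and
$y'x'\le y*x$. This proves (b).

Now suppose that $u\in\Sigma$ and $u'\in\Sigma'$ satisfy $u\equiv u'$. By (b),
$\Sigma\preceq u'$ and $\Sigma'\preceq u$. Hence $\ell(u)=\ell(u')$, and the
element of $\Sigma$ below $u'$ is $u'$ itself. So $\Sigma=\Sigma'$. \qed

\section{Bounded modules}

\subsection{} We call an $\ch$-module $M$ \emph{bounded} if $T_wM=0$ for
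$\ell(w)\gg0$.

\begin{lem}\label{nil}
A module $M$ is bounded if and only if every $z_\alpha$ is nilpotent on $M$.
\end{lem}

\begin{proof}
Necessity holds because $z_\alpha^n=T_{t^{n\omega_\alpha}}$. Conversely, assume
that $z_\alpha^nM=0$ for all $\alpha\in F_0$. Write $w=ux$ with $u\in W_0$ and
$xC_0$ in the dominant chamber, and pick $v\in xC_0$. We have
$\ell(x)\le\sum_{\beta\in R^+}\pair v\beta$. So if $\ell(w)$ is large enough,
then $\pair v\alpha>n\pair{\omega_\alpha}\alpha$ for some $\alpha\in F_0$. Thus
$x'=t^{-n\omega_\alpha}x$ also sends $C_0$ into the dominant chamber. Writing
$x'=t^\mu u'$, this says that $\pair\mu\beta-\delta_{u'^{-1}}(\beta)\ge0$ for all
$\beta\in R^+$. Then \eqref{IM} gives
$\ell(w)=\ell(u)+\ell(t^{n\omega_\alpha})+\ell(x')$. Hence
$T_w=T_uz_\alpha^nT_{x'}$ kills $M$.
\end{proof}

\subsection{} Let $\sigma_{\G,\chi}$ be the module of \S\ref{para} for $J=F_0$.
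It is a direct sum of lines $D_\Delta$, indexed by the $\Om$-conjugates $\Delta$
of $\G$. On $D_\Delta$, the operator $T_s$ is $-1$ for $s\in\Delta$ and $0$ for
$s\notin\Delta$. For $\tau\in\Om$ we have
$T_\tau D_\Delta=D_{\tau\Delta\tau^{-1}}$. As $\Om$ is abelian, $\Om(\G)$ acts on
the whole module through $\chi$.

\begin{prop}\label{simple}
The simple bounded modules are the $\sigma_{\G,\chi}$ with $\G$ spherical. Such a
module determines, and is determined by, $\chi$ and the $\Om$-orbit of $\G$.
\end{prop}

\begin{proof}
The lines $D_\Delta$ are distinct joint eigenspaces of the $T_s$, and $\Om$
permutes them transitively. This gives simplicity and the last assertion. If
$y\in W_\aff$ and $\tau\in\Om$, then $T_{y\tau}$ acts by zero unless
$y\in W_\Delta$ for some $\Delta$. So $\sigma_{\G,\chi}$ is bounded if and only
if $\G$ is spherical.

Let $M$ be simple and bounded. Choose $w$ of maximal length with $T_wM\ne0$. Its
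descent set $\G=\{s\in S_\aff;\ sw<w\}$ is spherical, as descent sets are in any
Coxeter group. On $T_wM$, the operator $T_s$ is $-1$ for $s\in\G$, and by
maximality it is $0$ for $s\notin\G$. The joint eigenspace in $M$ for these
eigenvalues is therefore nonzero. It is stable under the abelian group $\Om(\G)$,
so it contains an eigenvector for some $\chi\in\Om(\G)^\vee$. We obtain a nonzero
map $\sigma_{\G,\chi}\to M$, which must be an isomorphism.
\end{proof}

\begin{lem}\label{tr}
Let $w=y\tau$ with $y\in W_\aff$ and $\tau\in\Om$. Then $T_w$ is nilpotent on
$\sigma_{\G,\chi}$ unless $\supp(w)$ lies in an $\Om$-conjugate of $\G$. If
$\supp(w)=\G$, then $\Tr(T_w,\sigma_{\G,\chi})=(-1)^{\ell(w)}\chi(\tau)$.
\end{lem}

\begin{proof}
The operator $T_w$ maps $D_\Delta$ to $D_{\tau\Delta\tau^{-1}}$, and this map is
zero unless $y\in W_{\tau\Delta\tau^{-1}}$. So a high power of $T_w$ kills
$D_\Delta$ unless $\supp(w)\subseteq\Delta$. If $\supp(w)=\G$, only $D_\G$
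survives, and $T_w$ acts on it by $(-1)^{\ell(y)}\chi(\tau)$.
\end{proof}

This section applies to every root datum, and hence to $\ch_J$. In particular, an
$\ch_J$-module is bounded if and only if the $z_\alpha$ with $\alpha\in J$ are
nilpotent on it, and the simple bounded $\ch_J$-modules are the
$\sigma^J_{\G,\chi}$ with $(J,\G)\in\aleph/\!\sim$ and
$\chi\in\Om_J(\G)^\vee$.

\section{Representations of $\ch$}

\subsection{} We need three properties of induction.

\begin{lem}\label{ind}
Let $\sigma$ be an $\ch_J$-module.

(1) $I_J(\sigma)=\bigoplus_{d\in W_0^J}T_d\otimes\sigma$, and each summand is a
copy of $\sigma$.

(2) $I_J(\sigma)_J\cong\sigma$.

(3) If $z_\alpha$ is nilpotent on $\sigma$, then it is nilpotent on
$I_J(\sigma)$.
\end{lem}

\begin{proof}
Put $t=t^{\lambda_J}$. By Lemma \ref{len}, $T_{dx}=T_dT_x$ for $d\in W_0^J$ and
$x\in\tW_J^+$. So the span $P$ of these elements is a free right
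$\ch_J^+$-module with basis $(T_d)$.

Let $w\in\tW$ and $w_n=w*t^n$. The integers $\ell(w_n)-n\ell(t)$ are nonnegative
and weakly decreasing, so they are constant from some index $m$ on. Hence
$w_{m+n}=w_mt^n$ for all $n\ge0$, and this element lies in $W_0^J\tW_J^+$ for
$n\gg0$. Thus $T_wz_J^n\in P$ for $n\gg0$. The inclusion $P\subseteq\ch$
therefore becomes an isomorphism after inverting $z_J$ on the right. So
$\ch\otimes_{\ch_J^+}\ch_J$ is free over $\ch_J$ with basis $(T_d)$, which gives
(1).

For $\mu\in X^+$ and $\beta\in F_0$, formula \eqref{IM} shows that
\begin{equation}\label{comm}
T_{t^\mu}T_{s_\beta}=
\begin{cases}
T_{s_\beta}T_{t^\mu},&\text{if }\pair\mu\beta=0;\\
-T_{t^\mu},&\text{if }\pair\mu\beta>0.
\end{cases}
\end{equation}
Let $A_\mu$ be the subalgebra generated by the $T_{s_\beta}$ of the first kind.
By (1) and \eqref{comm},
$T_{t^\mu}I_J(\sigma)\subseteq A_\mu\otimes T_{t^\mu}\sigma$. The choice
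$\mu=n\omega_\alpha$ proves (3). For $\mu=\lambda_J$ we have
$A_\mu\subseteq\ch_J^+$, so $z_JI_J(\sigma)\subseteq1\otimes\sigma$. As $z_J$ is
invertible on $1\otimes\sigma\cong\sigma$, (2) follows.
\end{proof}

\subsection{} Let $\sigma$ be a simple bounded $\ch_J$-module. By Lemma
\ref{ind}(2) and exactness, $I_J(\sigma)$ has exactly one composition factor $L$
with $L_J\ne0$, counting multiplicities, and $L_J\cong\sigma$. Denote it by
$L(J,\sigma)$.

\begin{thm}\label{class}
Every simple $\ch$-module is isomorphic to $L(J,\sigma)$ for a unique $J$ and a
unique simple bounded $\ch_J$-module $\sigma$. The other composition factors of
$I_J(\sigma)$ have the form $L(K,\sigma')$ with $K\supsetneq J$.
\end{thm}

\begin{proof}
On $L(J,\sigma)$, the $z_\alpha$ with $\alpha\in J$ are nilpotent by Lemma
\ref{ind}(3). The others are not, since their product $z_J$ is not. Thus
\begin{equation}\label{J}
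J=\{\alpha\in F_0;\ z_\alpha\text{ is nilpotent on }L(J,\sigma)\}.
\end{equation}
Together with $\sigma\cong L(J,\sigma)_J$, this proves uniqueness.

Let $L$ be simple. Since $L_{F_0}=L$, there is a minimal $J$ with $L_J\ne0$. For
$\alpha\in J$, the element $z_\alpha z_J=z_{J\smallsetminus\{\alpha\}}$ is
nilpotent on $L$, so $z_\alpha$ is nilpotent on $L_J$. By Lemma \ref{nil}, $L_J$
is bounded. The inclusion of a simple $\ch_J$-submodule $\sigma\subseteq L_J$
extends to a surjection $I_J(\sigma)\to L$. As $L_J\ne0$, we get
$L\cong L(J,\sigma)$.

Finally, let $L(K,\sigma')$ be another composition factor of $I_J(\sigma)$. Then
$K\supseteq J$ by Lemma \ref{ind}(3) and \eqref{J}, and $K\ne J$ because
$L(K,\sigma')_J=0$.
\end{proof}

\subsection{} Theorem \ref{main} is now immediate. By Proposition \ref{simple},
the modules in its statement are the $I_J(\sigma)$ with $\sigma$ simple and
bounded, each listed once. By Theorem \ref{class}, their classes are
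unitriangular in the basis of simple modules, with respect to inclusion of the
subsets $J$ of the finite set $F_0$. \qed

\section{Characters and supersingular modules}

\subsection{} We first produce enough elements of $\tW_{\min}$.

\begin{lem}\label{cox}
Let $(J,\G)\in\aleph$ and $x\in\Om_J(\G)$. Let $c=s_1\cdots s_r$, where the $s_i$
represent the orbits of $x$ on $\G$. If $cx\in\tW_J^+$, then $cx\in\tW_{\min}$.
\end{lem}

\begin{proof}
Give $V$ a $W_0$-invariant inner product. For $g\in\tW_J$, let $\bar g$ be its
linear part and $f(g)$ the dimension of the fixed space $V^{\bar g}$. We claim
that

(a) $f(cx)\le f(x)-r$.

Let $e_s$ be the inward unit normal to the wall of $C_J$ fixed by $s\in\G$. These
vectors are permuted by $\bar x$, and they are linearly independent since $\G$ is
spherical. The orthogonal projection $p:V\to V^{\bar x}$ averages over the powers
of $\bar x$, so $p(e_{s_1}),\dots,p(e_{s_r})$ are linearly independent. Suppose
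that $\bar c\bar xv=v$. Applying $\bar s_r,\dots,\bar s_1$ in turn takes
$\bar xv$ to $v$, and $\bar s_i$ displaces the current vector by a multiple
$a_ie_{s_i}$. Since $\sum a_ie_{s_i}=v-\bar xv$ is killed by $p$, all $a_i$
vanish. So $v$ lies in $V^{\bar x}$ and is fixed by each $\bar s_i$. It is
therefore orthogonal to each $e_{s_i}$, and hence to each $p(e_{s_i})$. This
proves (a).

As $\Om_J$ is abelian, a $\tW_J$-conjugate of $cx$ has the form $yx$ with $y$ in
the Coxeter group generated by $J_\aff$. Multiplying by a reflection changes $f$
by at most one, so $f(cx)=f(yx)\ge f(x)-\ell_J(y)$. By (a), $\ell_J(y)\ge r$.
Every $\tW$-conjugate of $cx$ is $d(yx)d^{-1}$ for such a $y$ and some
$d\in W_0^J$. By Lemma \ref{len},
\[
\ell(d(yx)d^{-1})\ge\ell_J(y)+h_J(yx)\ge r+h_J(cx)=\ell(cx).\qedhere
\]
\end{proof}

\begin{prop}\label{rig}
For $\pi\in\cR(\ch)\otimes\kk$, the following are equivalent.

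(1) All simple modules occurring in $\pi$ are bounded.

(2) $\Tr(T_w,\pi)=0$ whenever $\supp(w)$ is not spherical.

(3) $\Tr(\overline\ch^{nrig},\pi)=0$.
\end{prop}

\begin{rmk}
The introduction of \cite{HN15} describes $\overline\ch^{nss}$ by means of
parahoric subgroups rather than Newton points. The equivalence of (2) and (3)
shows that Theorem \ref{ss} holds with either description.
\end{rmk}

\begin{proof}
(1) $\Rightarrow$ (2) follows from Proposition \ref{simple} and Lemma \ref{tr}.

(2) $\Rightarrow$ (3). If $\supp(w)$ is spherical, then the powers of $w$ lie in
$W_{\supp(w)}\Om$ and have bounded length, so $\nu_w$ is central.

(3) $\Rightarrow$ (1). The modules $L(F_0,\sigma)=\sigma$ are bounded. So if (1)
fails, there is a minimal $J$ such that some $L(J,\sigma)$ occurs in $\pi$, and
$J\ne F_0$. Among the $L(J,\sigma^J_{\G,\chi})$ that occur, choose $\G$ of
largest cardinality. For this $\G$, let $a_\chi\in\kk$ be the coefficient of
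$L(J,\sigma^J_{\G,\chi})$ in $\pi$.

Fix $x\in\Om_J(\G)$, take $c$ as in Lemma \ref{cox}, and put
$w_n=cxt^{n\lambda_J}$. Its support in $J_\aff$ is $\G$. For $n\gg0$ we have
$w_n\in\tW_J^+$, so $w_n\in\tW_{\min}$ by Lemma \ref{cox} applied to
$xt^{n\lambda_J}$. Also $h_J(w_n)>0$ for $n\gg0$, because $J\ne F_0$. Since
$\ell(w_n^m)\ge m\,h_J(w_n)$ by Lemma \ref{len}, the Newton point of $w_n$ is not
central. Hence $\Tr(T_{w_n},\pi)=0$ for $n\gg0$.

For such $n$, we have $T_{w_n}=T_{w_{n-1}}z_J$ with commuting factors in
$\ch_J^+$. So for any module $M$, the operator $T_{w_n}$ is nilpotent on $M/M_J$,
and
\[
\Tr(T_{w_n},M)=\Tr(T^J_{w_n},M_J).
\]
If $L(K,\sigma')$ occurs in $\pi$ and $K\ne J$, then $K\nsubseteq J$ by
minimality, so $L(K,\sigma')_J=0$ by \eqref{J}. Lemma \ref{tr} for $\ch_J$ and
the choice of $\G$ now give
\[
0=\Tr(T_{w_n},\pi)=(-1)^{\ell_J(c)}\sum_\chi
a_\chi\,\chi(x)\,\chi(t^{\lambda_J})^n\qquad(n\gg0).
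\]
A finite sum of geometric sequences with nonzero ratios that vanishes for $n\gg0$
also vanishes for $n=0$. So $\sum_\chi a_\chi\chi(x)=0$ for every
$x\in\Om_J(\G)$. By Dedekind's lemma all $a_\chi$ are zero, contrary to the
choice of $\G$.
\end{proof}

\subsection{} It remains to compare boundedness with supersingularity.

\begin{lem}\label{E}
A module $M$ is supersingular if and only if $M$ and ${}^\iota M$ are bounded.
\end{lem}

\begin{proof}
For $\mu\in X^+$ we have $E_{t^\mu}=T_{t^\mu}$ and
$E_{t^{-\mu}}=\pm\iota(\flat(T_{t^\mu}))$. So if $M$ is supersingular, each
$z_\alpha$ is nilpotent on $M$, and also on the dual of ${}^\iota M$, regarded as
a left module through $\flat$. By Lemma \ref{nil}, $M$ and ${}^\iota M$ are
bounded.

For the converse it suffices to show that

(a) \emph{in $\ch$, either $E_w$ or $\iota(E_w)$ is a linear combination of
elements $T_g$ with $2\ell(g)\ge\ell(w)$.}

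Put $v=q^{1/2}$ and $U_g=v^{-\ell(g)}T_g$, so that
$E_w=v^{\ell(w)}U_aU_b^{-1}$. For $s\in S_\aff$, the product $U_gU_s^{-1}$ equals
$U_{gs}$ if $gs<g$, and $U_{gs}+(v^{-1}-v)U_g$ otherwise. Expanding $U_b^{-1}$
one letter at a time writes $E_w$ as a sum of terms
\[
v^{\ell(w)-\ell(g)}(v^{-1}-v)^m\,T_g
\qquad\text{with}\quad\ell(g)\ge\ell(a)-(\ell(b)-m).
\]
The coefficient of such a term has zero constant term unless
$m\ge\ell(w)-\ell(g)$. If $\ell(a)\ge\ell(b)$, the two inequalities give
$\ell(g)\ge m\ge\ell(w)-\ell(g)$, as required. If $\ell(a)<\ell(b)$, apply the
anti-automorphism $\flat\iota$, which sends $U_g$ to $\pm U_g^{-1}$. We get
$\flat\iota(E_w)=\pm v^{\ell(w)}U_bU_a^{-1}$, and the same argument applies with
$a$ and $b$ exchanged. This proves (a).
\end{proof}

\subsection{} We can now prove Theorem \ref{ss}. The character of $\pi$ vanishes
on $\overline\ch^{nss}$ if and only if the characters of $\pi$ and
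${}^\iota\pi$ vanish on $\overline\ch^{nrig}$. By Proposition \ref{rig}, this
says that $L$ and ${}^\iota L$ are bounded for each simple $L$ occurring in
$\pi$. By Lemma \ref{E}, it says that each such $L$ is supersingular. \qed

\smallskip

Since $\iota(T_s)=-1-T_s$ in $\ch$, we have
${}^\iota\sigma_{\G,\chi}\cong\sigma_{S_\aff\smallsetminus\G,\chi}$. So we also
recover the classification of \cite{O14}, \cite{V17} for $\ch$: the simple
supersingular modules are the $\sigma_{\G,\chi}$ for which both $\G$ and
$S_\aff\smallsetminus\G$ are spherical.

\subsection{}\label{integral} Finally, suppose that $\kk$ has characteristic
$p>0$. Characteristic polynomials detect the multiplicities that traces miss. For
$h\in\ch$ and an indeterminate $u$, extend $M\mapsto\det(1-uh,M)$ to a
homomorphism $\cR(\ch)\to\kk(u)^\times$.

(a) \emph{An element $\pi\in\cR(\ch)$ is supersingular if and only if
\[
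\det(1-uT_w,\pi)=\det(1-u\,\iota(T_w),\pi)=1
\]
for all $w\in\tW_{\min}$ with $\nu_w$ not central.}

Necessity follows from Lemmas \ref{tr} and \ref{E}. For sufficiency, we may thus
subtract from $\pi$ its supersingular terms. If the remainder is nonzero, write
it as $p^m\pi'$ with $\pi'\notin p\cR(\ch)$. As $\kk(u)^\times$ has no
$p$-torsion, $\pi'$ satisfies the same identities. The coefficients of $u$ show
that its character vanishes on $\overline\ch^{nss}$. But its image in
$\cR(\ch)\otimes\kk$ is a nonzero combination of non-supersingular simple
modules, which contradicts Theorem \ref{ss}.

\begin{thebibliography}{HN17}

\bibitem[A]{A} N. Abe, \emph{Modulo $p$ parabolic induction of pro-$p$-Iwahori
Hecke algebra}, J. Reine Angew. Math. 749 (2019), 1--64.

\bibitem[Ca]{Ca} R. W. Carter, \emph{Conjugacy classes in the Weyl group},
Compositio Math. 25 (1972), 1--59.

\bibitem[He09]{He09} X. He, \emph{A subalgebra of $0$-Hecke algebra}, J. Algebra
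322 (2009), 4030--4039.

\bibitem[He15]{He15} X. He, \emph{Centers and cocenters of $0$-Hecke algebras},
arXiv:1502.02183.

\bibitem[HN14]{HN14} X. He and S. Nie, \emph{Minimal length elements of extended
affine Weyl groups}, Compos. Math. 150 (2014), 1903--1927.

\bibitem[HN15]{HN15} X. He and S. Nie, \emph{Cocenters and representations of
affine $0$-Hecke algebras}, arXiv:1502.02184.

\bibitem[HN17]{HN17} X. He and S. Nie, \emph{Cocenters and representations of
pro-$p$ Hecke algebras}, Represent. Theory 21 (2017), 82--105; arXiv:1605.03493.

\bibitem[IM]{IM} N. Iwahori and H. Matsumoto, \emph{On some Bruhat decomposition
and the structure of the Hecke rings of $p$-adic Chevalley groups}, Publ. Math.
IH\'ES 25 (1965), 5--48.

\bibitem[No]{No} P. N. Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc.
Ser. A 27 (1979), 337--357.

\bibitem[O10]{O10} R. Ollivier, \emph{Parabolic induction and Hecke modules in
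characteristic $p$ for $p$-adic $GL_n$}, Algebra Number Theory 4 (2010),
701--742.

\bibitem[O14]{O14} R. Ollivier, \emph{Compatibility between Satake and Bernstein
isomorphisms in characteristic $p$}, Algebra Number Theory 8 (2014), 1071--1111.

\bibitem[V05]{V05} M.-F. Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and
supersingular $\overline{\mathbb F}_p$-representations}, Math. Ann. 331 (2005),
523--556.

\bibitem[V15]{V15} M.-F. Vign\'eras, \emph{The pro-$p$ Iwahori Hecke algebra of a
reductive $p$-adic group V (parabolic induction)}, Pacific J. Math. 279 (2015),
499--529.

\bibitem[V17]{V17} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a
reductive $p$-adic group III (spherical Hecke algebras and supersingular
modules)}, J. Inst. Math. Jussieu 16 (2017), 571--608.

\end{thebibliography}

\end{document}
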